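\documentclass[twoside,10pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\m{\mathfrak{m}}
\def\K{\mathrm{K}}
\def\KM{\mathrm{K}^{\mathrm{M}}}
\def\hKM{\widehat{\mathrm{K}}^{\mathrm{M}}}
\def\Q{\mathrm{Q}}
\def\D{\mathrm{D}}
\def\Tr{\mathrm{Tr}}
\def\Nm{\mathrm{N}}
\newcommand{\ds}[1]{\langle #1\rangle}

\begin{document}

\title{A presentation theorem for improved Milnor $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a local ring with residue field $\F_2$. We show that the improved Milnor ring $\hKM_*(A)$ is defined by the relations of $\K_2(A)$ together with the relations $\{u,v,w\}=0$ for $u+v+w=1$. The latter cannot be omitted in general, which disproves a conjecture of Kerz.
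\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Milnor ring $\KM_*(A)$ of a local ring $A$ is the tensor algebra of $A^\times$ modulo the Steinberg relations $\{u,1-u\}=0$. It behaves badly when the residue field is small. Over the residue field $\F_2$, for instance, there are no Steinberg relations at all. The standard substitute is the improved Milnor ring $\hKM_*(A)$ of Gabber and Kerz \cite{Kerz10}. It has transfers, it agrees with Quillen's $\K_2(A)$ in degree two, and it is generated by units. It is defined as an equalizer, however, so its relations remain to be found.

Write $\Q_*(A)$ for the tensor algebra of $A^\times$ modulo the ideal generated by the kernel of the symbol map $A^\times\otimes A^\times\to\K_2(A)$. There is a surjective homomorphism of graded rings
\[
\Phi_A:\Q_*(A)\to\hKM_*(A).
\]
Kerz conjectured that the kernel of $\KM_*(A)\to\hKM_*(A)$ is always generated by its part of degree two, in other words that $\Phi_A$ is bijective \cite[Conjecture 12]{Kerz10}. We show that this is false over the residue field $\F_2$, and we determine all the missing relations.

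\begin{thm*}
Let $(A,\m)$ be a local ring with residue field $\F_2$.
\begin{enumerate}
\item The homomorphism $\Phi_A$ induces an isomorphism of graded rings
\[
\Q_*(A)\big/\big(\{u,v,w\}\;:\;u,v,w\in A^\times,\ u+v+w=1\big)\xrightarrow{\ \sim\ }\hKM_*(A).
\]
\item If $2\notin\m^2$, then $\Phi_A$ has a nonzero kernel in every degree $n\geq 3$. If $A$ is a regular $\F_2$-algebra of dimension at least two, then $\Phi_A$ has a nonzero kernel in degree three.
\end{enumerate}
\end{thm*}

Thus the conjecture fails for $\Z/4$, for the $2$-adic integers, and at every rational point of a smooth surface over $\F_2$. On the other hand, no relations of degree greater than three are ever needed. Since $\K_2(A)$ has a known presentation by Dennis--Stein symbols, the presentation in (1) is explicit. When $A$ is an $\F_2$-algebra it also describes the ring $\bigoplus_n\mathrm{H}^n(A,\Z(n))$, by the comparison theorems of Kerz \cite{Kerz10} and Elmanto--Morrow \cite{EM}.

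Kerz proved that $\KM_n(A)=\hKM_n(A)$ if the residue field is infinite, or larger than a bound depending on $n$ \cite[Proposition 10]{Kerz10}. More recently, Asok proved the conjecture for henselian local rings of odd prime characteristic with finite residue field \cite[Theorem A.3]{Asok}. We know of no earlier presentation in degrees $n\geq3$ for the residue field $\F_2$.

Part (2) is a short computation, and most of the paper is devoted to (1). We enlarge the residue field by quadratic and cubic \'etale extensions, as Kerz does in his proof that $\Phi_A$ is onto \cite[\S2.2]{Kerz10}. As in \cite[Appendix A]{Asok}, the issue is to control the kernel of restriction to such an extension. We rewrite symbols in terms of linear polynomials, following Bass and Tate \cite{BT}, and use this to construct a transfer. The projective line over $\F_2$ has only three points, so the zeros of these polynomials cannot be put in general position. The main point, Lemma \ref{lem:key}, is that the error caused by a collision of two zeros is exactly a cubic relation.

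In Section \ref{sec:improved} we recall the Dennis--Stein symbols, put the cubic relations in a bilinear form and give the counterexamples. In Section \ref{sec:main} we construct a left inverse to restriction, one prime at a time, and deduce the presentation.

\subsection*{Conventions}
Rings are commutative, except for the graded rings of symbols, which are graded commutative. All $K$-groups are written additively. Unless otherwise stated, $A$ is a local ring with maximal ideal $\m$ and residue field $k$. We use without comment the identities $\{u,-u\}=0$ and $\{u,u\}=\{-1,u\}$ in $\K_2$, and the fact that multiples of $\{-1\}$ are killed by $2$.

\section{Improved Milnor \texorpdfstring{$K$}{K}-theory}\label{sec:improved}

\subsection{Dennis--Stein symbols}

For $a,b\in A$ with $1-ab\in A^\times$, the Dennis--Stein symbol $\ds{a,b}\in\K_2(A)$ equals $\{a,1-ab\}$ if $a$ is a unit and $\{1-ab,b\}$ if $b$ is a unit. Put $b\circ_a c=b+c-abc$. We have
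\begin{align}
\ds{a,b}&=-\ds{b,a},\tag{D1}\\
\ds{a,b}+\ds{a,c}&=\ds{a,b\circ_a c},\tag{D2}\\
\ds{a,bc}+\ds{b,ca}+\ds{c,ab}&=0.\tag{D3}
\end{align}
If $A$ is not a field, these generators and relations present $\K_2(A)$, by a theorem of Maazen, Stienstra, van der Kallen and Keune \cite[Theorem III.5.11.1]{Weibel}. Moreover, $\K_2(A)$ is generated by Steinberg symbols \cite{SD}. The relations give, for a unit $u$,
\begin{equation}\label{eq:rules}
\ds{au,b}=\ds{a,bu}+\{u,1-abu\},\qquad
\ds{a,b}-\ds{a,c}=\Big\langle a,\frac{b-c}{1-ac}\Big\rangle .
\end{equation}
For $a\in\m$, the law $\circ_a$ makes $A$ an abelian group $A_a$. Reduction is a surjective homomorphism $A_a\to k$, so $A_a$ is generated by the units of $A$.

The next lemma is classical for residue fields with more than five elements \cite{vdK}; see \cite{Kolster} for related presentations. We include a proof since we need it for $\F_4$.

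\begin{lem}\label{lem:matsumoto}
Suppose that $|k|\geq4$. Let $\beta:A^\times\times A^\times\to G$ be a bimultiplicative map to an abelian group such that $\beta(u,-u)=0$ for all units $u$, and $\beta(u,1-u)=0$ whenever $u$ and $1-u$ are units. Then $\beta$ factors through $\K_2(A)$.
\end{lem}

\begin{proof}
For a field this is Matsumoto's theorem. Otherwise we define elements $\ds{a,b}_\beta$ satisfying (D1)--(D3). Note that $\beta$ is skew-symmetric. For a unit $a$ put $\ds{a,b}_\beta=\beta(a,1-ab)$.

Let $a\in\m$ and put $f(b)=\beta(1-ab,b)$ for $b\in A^\times$. Suppose that $b_1$, $b_2$ and $b_3=b_1\circ_a b_2$ are units, and let $x_i=1-ab_i$. Then $x_3=x_1x_2$ and $b_3=b_1+b_2x_1=b_1x_2+b_2$, so
\[
\beta(b_1/b_3,\,b_2x_1/b_3)=0=\beta(b_1x_2/b_3,\,b_2/b_3).
\]
Subtracting gives $f(b_3)=f(b_1)+f(b_2)$. For arbitrary $b$, set $\ds{a,b}_\beta=f(b\circ_a y)-f(y)$, where $y$ and $b\circ_a y$ are units. This equals $f(b)$ if $b$ is a unit. If $b\in\m$, two choices $y,y'$ with distinct residues satisfy $y'=y\circ_a z$ for a unit $z$, hence give the same value; two choices with equal residues can be compared with a third. Given $b$ and $b'$, we can choose $y$ such that $y$, $b\circ_a y$ and $b'\circ_a b\circ_a y$ are units. Hence (D2) holds.

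Relation (D1) is clear if $a$ or $b$ is a unit. If $a,b\in\m$, put $u=1-a$ and $v=1-b$. Then $b=1\circ_a(-v/u)$, so
\begin{equation}\label{eq:explicit}
\ds{a,b}_\beta=\beta\big((1-ab)/u,\,-v/u\big).
\end{equation}
Thus $\ds{a,b}_\beta+\ds{b,a}_\beta=-\beta(u,v)-\beta(v,u)=0$.

Relation (D3) is the Steinberg relation if $a,b,c$ are units. Otherwise we may assume $a\in\m$. By (D1) and (D2), the left side of (D3) is additive in $c\in A_{ab}$ and in $b\in A_{ac}$. We may therefore assume that $b$ and $c$ are units, and then it vanishes by inspection.
\end{proof}

\subsection{The cubic relations}

The ring $\Q_*(A)$ is graded commutative, with $\Q_1(A)=A^\times$ and $\Q_2(A)=\K_2(A)$.

\begin{defin}
For $a\in\m$ and $b,c\in A$, put
\[
s(a;b,c)=\{1-ac\}\ds{a,b}+\ds{a,c}\{1-ab\}\in\Q_3(A).
\]
We denote by $\D_*(A)$ the quotient of $\Q_*(A)$ by the ideal generated by these elements.
\end{defin}

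By (D2), the expression $s(a;b,c)$ is additive in $b\in A_a$ and in $c\in A_a$. Both $\Q_*$ and $\D_*$ are functorial for local homomorphisms and commute with filtered colimits along them.

\begin{lem}\label{lem:cubic}
If $|k|\geq4$, then $\D_*(A)=\Q_*(A)$. If $k=\F_2$, then $\D_*(A)$ is the quotient of $\Q_*(A)$ by the symbols $\{u,v,w\}$ with $u+v+w=1$.
\end{lem}

\begin{proof}
Put $x=1-ab$ and $y=1-ac$. If $|k|\geq 4$, additivity reduces us to proving $s(a;b,c)=0$ when $b$, $c$ and $b-c$ are units. With $t=c/b$ we then have $s(a;b,c)=\{t,x,y\}$. Now
\[
\frac{x}{1-t^{-1}}+\frac{y}{1-t}=1 .
\]
Multiplying the corresponding Steinberg relation by $\{t\}$ gives $\{t,x,y\}=0$.

Let $k=\F_2$. If $c$ is a unit, \eqref{eq:rules} gives $s(a;b,c)=s(ac;b/c,1)$. Also $s(a;1,1)=0$, and $A_a$ is generated by $\m$ and $1$. So our ideal is generated by the elements $s(a;b,1)=\ds{a,b}\{1-a\}$ with $a,b\in\m$. Put $u=1-a$, $v=1-b$ and $w=1-u^{-1}-v^{-1}$, so that $1-ab=-uvw$. Formula \eqref{eq:explicit} holds in $\K_2(A)$ by (D2), and yields
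\[
s(a;b,1)=\{-vw,-v/u,u\}=\{w,v,u\}=-\{u^{-1},v^{-1},w\}.
\]
Every triple of units with sum $1$ has the form $(u^{-1},v^{-1},w)$.
\end{proof}

We record one consequence of the cubic relations. For $c\in\m$ and $z\in A$,
\begin{equation}\label{eq:square}
\ds{c,z}\{1-cz\}=\ds{c,z}\{-1\}\qquad\text{in }\D_3(A).
\end{equation}
Indeed, this holds if $z$ is a unit, and the difference of the two sides is additive in $z\in A_c$ because $s(c;z,z')=0$.

\subsection{The homomorphism}\label{sec:hom}

Let $A(t)$ be the localization of $A[t]$ at $\m A[t]$, and define $A(t_1,t_2)$ similarly. By definition, $\hKM_*(A)$ is the equalizer of the two maps $\KM_*(A(t))\to\KM_*(A(t_1,t_2))$. We use the following results of Kerz \cite[Proposition 10, Theorem 13]{Kerz10}. The natural map $\KM_*(A)\to\hKM_*(A)$ is always surjective, it is bijective if $k$ is infinite, and symbols induce an isomorphism $\hKM_2(A)\simeq\K_2(A)$.

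It follows that $\Phi_A$ is well defined and surjective, and that it is bijective if $k$ is infinite. Applying Lemma \ref{lem:cubic} to $A(t)$, we see that $\Phi_A$ factors through a surjection
\[
\overline\Phi_A:\D_*(A)\to\hKM_*(A).
\]
In particular, if $k=\F_2$, then $\Phi_A$ kills $\{u,v,w\}$ whenever $u+v+w=1$. Part (2) of our theorem is therefore contained in the next proposition.

\begin{prop}\label{prop:counter}
Let $k=\F_2$.
\begin{enumerate}
\item If $2\notin\m^2$, then $\{-1,-1,3\}\{-1\}^{n-3}\neq0$ in $\Q_n(A)$ for all $n\geq3$.
\item If $A$ is a regular $\F_2$-algebra and $x,y$ are part of a regular system of parameters, then $\{1+x,1+y,1+x+y\}\neq0$ in $\Q_3(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Dividing $A/\m^2$ by a complement of $2$ in $\m/\m^2$ gives a surjection $A\to\Z/4$. The group $\K_2(\Z/4)$ has order two and is generated by $\{-1,-1\}$ \cite{DS}. Hence $\Q_*(\Z/4)$ is the full tensor algebra on $\{\pm1\}$, and our element maps to $\{-1\}^n\neq0$.

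(2) The ring $A$ maps onto $R=\F_2[x,y]/(x^2,y^2)$. The $\F_2$-vector space $R^\times$ has the basis $u=1+x$, $v=1+y$, $w=1+xy$, and $\Omega^2_R$ is free on $dx\wedge dy$. The homomorphism $\mathrm{dlog}:\K_2(R)\to\Omega^2_R$ sends $\{u,v\}$, $\{u,w\}$ and $\{v,w\}$ to the multiples of $dx\wedge dy$ by $(1+x)(1+y)$, $x$ and $y$. These are linearly independent over $\F_2$, so $\wedge^2R^\times$ embeds in $\Omega^2_R$. Consequently $\Q_*(R)$ maps to the exterior algebra of $R^\times$. Since $1+x+y=uvw$, our element maps to $u\wedge v\wedge w\neq0$.
\end{proof}

\section{Main theorem}\label{sec:main}

Until Section \ref{sec:proof}, the residue field $k$ is finite with $q$ elements. We fix $p\in\{2,3\}$, a prime $\ell\neq p$, and a monic polynomial $P\in A[T]$ of degree $p$ which is irreducible modulo $\m$. Then $B=A[T]/(P)$ is local, with maximal ideal $\m B$ and a residue field of $q^p\geq4$ elements. We assume that one of the following holds.
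\begin{enumerate}
\item[(R)] The prime $\ell$ does not divide $(q^p-1)/(q-1)$.
\item[(X)] We have $q=p=2$, $\ell=3$ and $P=T^2+T+1$. The class of $T$ is then denoted by $\omega$.
\end{enumerate}
Until Section \ref{sec:proof}, the groups $\K_2$, $\Q_n$, $\D_n$ and all tensor products of unit groups are tacitly localized at $\ell$. Our aim is to prove that $\D_*(A)\to\D_*(B)$ is injective.

\subsection{Decomposing symbols}

We call $\tau\in B$ a \emph{generator} if its residue is not in $k$. Then $1,\tau,\dots,\tau^{p-1}$ is an $A$-basis of $B$. The elements $\tau^{-1}$ and
\[
\lambda_z=\tau-z\qquad(z\in A)
\]
are again generators. Let $H=A^\times(1+\m B)$, and let $H_\tau\subset H$ be the subset $A^\times+\m\tau$. For $x=\alpha-c\tau\in H_\tau$ and $z\in A$, we write $x_z=\alpha-cz\in A^\times$. In case (R) the index of $H$ in $B^\times$ is prime to $\ell$. In case (X) we have $B^\times=H\times\{1,\omega,\omega^2\}$.

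\begin{lem}\label{lem:generation}
Let $\tau$ be a generator.
\begin{enumerate}
\item If $p=2$, then $H=H_\tau$. If $p=3$ and $1,\tau,\tau'$ is a basis of $B$, then $H$ is generated by $H_\tau\cup H_{\tau'}$.
\item The group $B^\times$ is generated by $A^\times$ and the quotients $\lambda_z/\lambda_{z'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The case $p=2$ is clear. Let $p=3$ and $u\in1+\m B$. Then $1,\tau,u\tau'$ is a basis, so $u=\alpha+\beta\tau+\gamma u\tau'$. Reduction modulo $\m$ shows that $\alpha\in1+\m$ and $\beta,\gamma\in\m$. Thus $u=(\alpha+\beta\tau)/(1-\gamma\tau')$.

(2) The subgroup in question contains $H_{1/\tau}$ and $H_{1/(\tau-1)}$, hence $H$ by (1). For $p=2$, the quotients give at least $q$ of the $q+1$ elements of $B^\times/H$. For $p=3$ they give $q^2-q+1$ of its $q^2+q+1$ elements, since the residue of $\tau$ satisfies no quadratic equation over $k$. This is more than half, except for $p=3$ and $q=2$, when the group has prime order.
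\end{proof}

Let $E$ be the quotient of $\K_2(A)\oplus(A^\times\otimes B^\times)$ obtained by identifying $a\otimes a'$ with $\{a,a'\}$ for $a,a'\in A^\times$. We write $\{a\}[y]$ for the class of $a\otimes y$. The natural homomorphism
\begin{equation}\label{eq:inj}
E\to\K_2(B)\oplus\big(A^\times\otimes(B^\times/A^\times)\big)
\end{equation}
is injective. Indeed, the kernel of its second component comes from $\K_2(A)$, and $\K_2(A)\to\K_2(B)$ is injective because its composite with the transfer is multiplication by $p$.

For $x=1-c\tau\in H_\tau$ and $z\in A$, put
\[
e_z=\{x_z\}[-\lambda_z/x]-\ds{c,z}\in E .
\]
Then we have, in $\K_2(B)$,
\begin{equation}\label{eq:basic}
\{x,\lambda_z\}=\ds{c,\tau}+e_z .
\end{equation}
To see this, write $x/x_z=1-(c/x_z)\lambda_z$. By \eqref{eq:rules},
\[
\{x/x_z,\lambda_z\}=\ds{c/x_z,\lambda_z}=\ds{c,\lambda_z/x_z}-\{x_z,x/x_z\}
=\ds{c,\tau}-\ds{c,z}-\{x_z,-x\},
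\]
which is \eqref{eq:basic}.

Let $F$ be the group of pairs $\xi=(a,(n_z)_{z\in A})$, where $a\in A^\times$ and the $n_z$ are integers, almost all zero, with $\sum n_z=0$. By Lemma \ref{lem:generation}, the homomorphism $\pi:F\to B^\times$ given by $\pi\xi=a\prod\lambda_z^{n_z}$ is onto.

\begin{lem}\label{lem:decomp}
For $x\in H_\tau$ and $\xi\in F$, there is a unique $d_{\tau,x}(\xi)\in E$ whose image under \eqref{eq:inj} is
\[
\Big(\{x,\pi\xi\},\ \sum_z n_z\,x_z\otimes(\lambda_z/x)-a\otimes x\Big).
\]
Moreover, $E\to\K_2(B)$ is surjective.
\end{lem}

\begin{proof}
For $x=1-c\tau$, the element $\sum n_ze_z-\{a\}[x]$ works by \eqref{eq:basic}. Multiplying $x$ by $\alpha\in A^\times$ adds $\{\alpha\}[\pi\xi]$. Hence the image of $E$ contains $\{H,B^\times\}$. This is all of $\K_2(B)$ in case (R), and also in case (X) since $\{\omega,\omega\}=\{-1,\omega\}$.
\end{proof}

\subsection{A left inverse}

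\begin{defin}
Let $M$ be the graded left $\D_*(A)$-module generated by $\mathbf 1$ in degree zero and by elements $[y]$, $y\in B^\times$, in degree one, subject to the following relations.
\begin{enumerate}
\item[(M1)] $[yy']=[y]+[y']$, and $[a]=\{a\}\mathbf 1$ for $a\in A^\times$. At this stage the part of degree two is $E$.
\item[(M2)] The kernel of $E\to\K_2(B)$ is zero. Thus $M_2=\K_2(B)$ by Lemma \ref{lem:decomp}.
\item[(M3)] For $a\in\m$, $b\in B$ and $c\in A$,
\[
s(a;b,c):=\{1-ac\}\ds{a,b}+\ds{a,c}[1-ab]=0 .
\]
\end{enumerate}
\end{defin}

The expression in (M3) is additive in $b\in B_a$. This group is generated by the generators of $B$, since they form the complement of a proper subgroup. We note that $s(a;b,c)$ also vanishes for $a\in A^\times$ whenever it is defined, because $\{1-ac,a\}+\{a,1-ac\}=0$. We also have, for $a\in\m$, $b\in B$ and $c\in A$,
\begin{equation}\label{eq:product}
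\ds{a,c}\ds{a,b}=\{-1\}\ds{a,c}[1-ab]\qquad\text{in }M_4 .
\end{equation}
Indeed, by additivity we may take $c$ to be a unit. Then $\ds{a,c}=-\{c\}\{1-ac\}$, and (M3) turns the left side into $\{c\}\ds{a,c}[1-ab]$, which equals the right side.

\begin{lem}\label{lem:left}
There is a $\D_*(A)$-linear map $N:M\to\D_*(A)$ with $N(\mathbf 1)=p$ and $N[y]=\{\Nm_{B/A}y\}$. In particular, $\alpha\mapsto\alpha\mathbf 1$ is injective on $\D_*(A)$.
\end{lem}

\begin{proof}
Relations (M1) are clearly respected. By the projection formula, $N$ is given on $E$ by the transfer $\Tr:\K_2(B)\to\K_2(A)$, so (M2) is respected. For (M3) we may assume that $b=\tau$ is a generator. It suffices to find $b'\in A$ with
\[
\Nm_{B/A}(1-a\tau)=1-ab'\qquad\text{and}\qquad\Tr\ds{a,\tau}=\ds{a,b'},
\]
for then $N$ sends $s(a;\tau,c)$ to $s(a;b',c)=0$.

Map $\Z[X,Y_1,\dots,Y_p]$ to $A$ by sending $X$ to $a$ and the $Y_i$ to the coefficients of the characteristic polynomial of $\tau$. Let $R$ be its localization at the preimage of $\m$, and let $R'=R[T]/(T^p+Y_1T^{p-1}+\dots+Y_p)$. Write $\Nm_{R'/R}(1-XT)=1-Xb'$ with $b'\in R$. As $B=A\otimes_RR'$, it is enough to prove that $\Tr\ds{X,T}=\ds{X,b'}$ in $\K_2(R)$. This holds over $R[1/X]$ by the projection formula. Now $\K_2(R)\to\K_2(R/X)$ is onto and $[R/X]=0$ in $\K_0(R)$, so the push-forward $\K_2(R/X)\to\K_2(R)$ is zero. By the localization sequence for regular rings, $\K_2(R)\to\K_2(R[1/X])$ is injective.
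\end{proof}

\subsection{A trilinear form}

It remains to make $\Q_*(B)$ act on $M$. The essential step is to define the product of three units of $B$ in $M_3$. We start from the bilinear pairing $E\times B^\times\to M_3$ given by
\[
(\{a\}[y])*w=\{a\}\{y,w\},\qquad\kappa*w=\kappa[w]\quad(\kappa\in\K_2(A)).
\]
Note that $e*a=\{a\}e$ for $e\in E$ and $a\in A^\times$.

\begin{lem}\label{lem:key}
Let $x=1-c\tau\in H_\tau$, and put $f_z=-\{x_z\}\ds{c,\tau}-\ds{c,z}[\lambda_z]\in M_3$. For all $z,z'\in A$ we have
\[
e_z*(-\lambda_z)=f_z\qquad\text{and}\qquad e_z*\lambda_{z'}+e_{z'}*\lambda_z=f_z+f_{z'} .
\]
\end{lem}

\begin{proof}
Write $\lambda=\lambda_z$, $\lambda'=\lambda_{z'}$ and $\rho=\lambda/\lambda'$. By definition,
\[
e_z*\lambda'=\{x_z\}\{-\lambda,\lambda'\}-\{x_z\}\{x,\lambda'\}-\ds{c,z}[\lambda'].
\]
Substituting \eqref{eq:basic} in the middle term gives
\begin{equation}\label{eq:half}
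e_z*\lambda'-f_z=\{x_z\}\{-\lambda,\lambda'\}-\{x_z,x_{z'}\}[-\lambda'/x]+\{x_z\}\ds{c,z'}+\ds{c,z}[\rho].
\end{equation}
For $z'=z$, the right side equals $\{-1\}e_z=e_z*(-1)$ by \eqref{eq:square}. This proves the first formula.

Now add \eqref{eq:half} to the equation obtained by exchanging $z$ and $z'$. The third terms add up to $s(c;z',z)=0$. Using $\{-\lambda,\lambda'\}=\{\rho,\lambda'\}$ and $\{-\lambda',\lambda\}=-\{\rho,\lambda'\}+\{-1,\rho\}$, and putting $y=x_z/x_{z'}$, we find that the sum is
\[
\{y\}\{\rho,\lambda'\}+\big(\{y,x_{z'}\}+\ds{c,z}-\ds{c,z'}\big)[\rho].
\]
Put $a=z-z'$ and $c'=c/x_{z'}$. Then $y=1-ac'$ and $\rho=1-a/\lambda'$, so $\{\rho,\lambda'\}=-\ds{a,1/\lambda'}$. By \eqref{eq:rules}, the coefficient of $[\rho]$ is
\[
\{y,x_{z'}\}+\ds{c,a/x_{z'}}=\ds{c',a}=-\ds{a,c'}.
\]
The sum is therefore $-s(a;1/\lambda',c')$, which vanishes whether or not $a$ is a unit.
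\end{proof}

\begin{lem}\label{lem:bilinear}
For $x\in H_\tau$, the formula $\Theta_{\tau,x}(\pi\xi,w)=d_{\tau,x}(\xi)*w$ defines a skew-symmetric bilinear map $B^\times\times B^\times\to M_3$. It satisfies
\[
\Theta_{\tau,x}(v,-v)=0\quad(v\in B^\times)\qquad\text{and}\qquad\Theta_{\tau,x}(\tau,1-\tau)=0,
\]
and it is unchanged if $\tau$ is replaced by $\beta\tau+\gamma$ with $\beta\in A^\times$, $\gamma\in A$.
\end{lem}

\begin{proof}
Multiplying $x$ by $\alpha\in A^\times$ adds the form $\{\alpha\}\{v,w\}$, so we may assume $x=1-c\tau$. Write $d=d_{\tau,x}$. We claim that
\[
d(\xi)*\pi\eta+d(\eta)*\pi\xi=0\qquad(\xi,\eta\in F).
\]
If $\eta=(a,0)$, the two terms are $\{a\}\{x,\pi\xi\}$ and its opposite. If $\xi=(1,(n_z))$ and $\eta=(1,(m_z))$, Lemma \ref{lem:key} shows that the sum is $\sum n_zm_{z'}(f_z+f_{z'})=0$. This proves the claim. Since $\pi$ is onto, the form is well defined and skew-symmetric.

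The map $v\mapsto\Theta_{\tau,x}(v,-v)$ is now additive, and it vanishes on $A^\times$. Its value at $\lambda_z/\lambda_{z'}$ is
\[
e_z*(-\lambda_z)+e_{z'}*(-\lambda_{z'})-e_z*\lambda_{z'}-e_{z'}*\lambda_z=0,
\]
so it vanishes identically. Since $e_0=0$ and $\ds{c,1}=0$, it follows that
\[
\Theta_{\tau,x}(\tau,1-\tau)=\Theta_{\tau,x}(\lambda_0/\lambda_1,-\lambda_1)=-f_1=s(c;\tau,1)=0 .
\]
Finally, replacing $\tau$ by $\beta\tau+\gamma$ and each $z$ by $\beta z+\gamma$ preserves $x_z$ and multiplies $\lambda_z$ by $\beta$. It therefore preserves the pair which characterizes $d(\xi)$ in Lemma \ref{lem:decomp}.
\end{proof}

By construction, for $a\in A^\times$ we have
\begin{equation}\label{eq:constants}
\Theta_{\tau,ax}(v,w)=\Theta_{\tau,x}(v,w)+\{a\}\{v,w\},\qquad
\Theta_{\tau,x}(a,w)=-\{a\}\{x,w\},
\end{equation}
and $\Theta_{\tau,1}=0$.

\begin{lem}\label{lem:swap}
For all generators $\tau,\tau'$ and all $x\in H_\tau$, $x'\in H_{\tau'}$, $w\in B^\times$, we have
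\[
\Theta_{\tau,x}(x',w)=-\Theta_{\tau',x'}(x,w).
\]
\end{lem}

\begin{proof}
Suppose first that $\tau\tau'=1$. By \eqref{eq:constants} we may take $x=1-c\tau$ and $x'=1-c'\tau'$. Then $x'=(\tau-c')/\tau$, and the corresponding element of $E$ in Lemma \ref{lem:decomp} has image
\[
\big(\{x,x'\},\ (1-cc')\otimes(\tau x'/x)\big).
\]
Exchanging the roles of $(\tau,x)$ and $(\tau',x')$ changes the sign of this pair. The result follows from the injectivity of \eqref{eq:inj}.

If $p=2$, then $\tau'=\beta\tau^{-1}+\gamma$ with $\beta\in A^\times$, and we are done by Lemma \ref{lem:bilinear}. Let $p=3$, so that we are in case (R). If $1,\tau,\tau'$ is a basis, write $\tau\tau'=\alpha+\beta\tau+\gamma\tau'$. Then $(\tau-\gamma)(\tau'-\beta)\in A^\times$, and we are again reduced to the first case.

Otherwise $1,\tau$ and $1,\tau'$ span the same plane modulo $\m$. Let $\sigma$ be $1/\tau$ or $1/(\tau-1)$. Both $1,\tau,\sigma$ and $1,\tau',\sigma$ are bases. For $y\in H_\sigma$, the previous case and skew-symmetry give
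\[
\Theta_{\tau,x}(x',y)=-\Theta_{\tau,x}(y,x')=\Theta_{\sigma,y}(x,x'),
\qquad
\Theta_{\tau',x'}(x,y)=\Theta_{\sigma,y}(x',x).
\]
These two elements are opposite. By Lemma \ref{lem:generation} such $y$ generate $H$, which has index prime to $\ell$ in $B^\times$.
\end{proof}

\begin{prop}\label{prop:trilinear}
There is a totally skew-symmetric trilinear map $\Theta:(B^\times)^3\to M_3$ which extends all the forms $\Theta_{\tau,x}$, in the sense that $\Theta(x,v,w)=\Theta_{\tau,x}(v,w)$ for $x\in H_\tau$. For every $x\in B^\times$, the form $\Theta(x,-,-)$ factors through $\K_2(B)$.
\end{prop}

\begin{proof}
For $h=\prod x_i^{n_i}\in H$ with $x_i\in H_{\tau_i}$, set $\Theta(h,-,-)=\sum n_i\Theta_{\tau_i,x_i}$. To see that this is well defined, suppose $h=1$. By Lemma \ref{lem:swap}, the sum takes the value $-\Theta_{\tau',x'}(h,w)=0$ at $(x',w)$ for every $x'\in H_{\tau'}$. So it vanishes on $H\times B^\times$. In case (R) it is then zero. In case (X) it also vanishes at $(\omega,\omega)$, because it is skew-symmetric and $2$ is invertible. By Lemma \ref{lem:swap} again, $\Theta$ is skew-symmetric in its first two variables on $H\times H\times B^\times$.

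In case (R), the map $\Theta$ extends uniquely to $(B^\times)^3$. In case (X), we extend it by setting $\Theta(\omega,h,w)=-\Theta(h,\omega,w)$ for $h\in H$, and $\Theta(\omega,\omega,w)=0$. In both cases the extension is totally skew-symmetric.

We now check the hypotheses of Lemma \ref{lem:matsumoto} for $\beta=\Theta(x,-,-)$. Let first $x\in H$. We have $\beta(v,-v)=0$ by Lemma \ref{lem:bilinear}. Put $g(u)=\beta(u,1-u)$, so that $g(u^{-1})=-g(u)$. If $u$ is a generator, Lemma \ref{lem:bilinear} gives $g(u)=0$ for $x\in H_u$ and for $x\in H_{1/u}$, and these sets generate $H$. If $u$ and $1-u$ are units but $u$ is not a generator, choose a generator $y$. The five-term identity
\[
g(u)-g(y)+g\Big(\frac yu\Big)-g\Big(\frac{1-u^{-1}}{1-y^{-1}}\Big)+g\Big(\frac{1-u}{1-y}\Big)=0
\]
holds for any skew-symmetric bimultiplicative $\beta$, by direct expansion. Its last four arguments are generators, so $g(u)=0$. This settles case (R).

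In case (X) it remains to treat $x=\omega$. Then $\beta(v,-v)=0$ since $2$ is invertible. If $u$ and $1-u$ are units, then $u=h\omega^{\pm1}$ with $h\in H$, and
\[
\pm\Theta(\omega,u,1-u)=\Theta(u,u,1-u)-\Theta(h,u,1-u)=0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:step}
The homomorphism $\D_*(A)\to\D_*(B)$ is injective.
\end{prop}

\begin{proof}
For $x\in B^\times$ we construct an additive operator $L_x$ of degree one on $M$ such that
\[
L_x\mathbf 1=[x],\qquad L_x[y]=\{x,y\},\qquad L_x(\alpha m)=(-1)^{\deg\alpha}\alpha L_xm
\]
for homogeneous $\alpha\in\D_*(A)$. These rules respect (M1). On $E$ they give $L_xe=e*x$, and in particular
\[
L_x(\{a\}[y])=\{a\}\{y,x\}=\Theta(a,y,x)=\Theta(x,a,y).
\]
By Proposition \ref{prop:trilinear} they therefore respect (M2), and $L_x\{v,w\}=\Theta(x,v,w)$ for all $v,w\in B^\times$.

For (M3), we must prove the vanishing of
\[
Z=\{1-ac\}L_x\ds{a,b}+\ds{a,c}\{1-ab,x\}\in M_4 .
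\]
This expression is additive in $b\in B_a$ and in $x$. It vanishes for $x\in A^\times$, since $L_x$ is then multiplication by $\{x\}$. We may thus assume that $b=\tau$ is a generator and, by Lemma \ref{lem:generation}, that $x=-\lambda_z$. Put $y=1-a\tau$, and let $e_z$ and $f_z$ be the elements attached to $y\in H_\tau$. We have $L_x\{y,\lambda_z\}=\Theta(y,\lambda_z,-\lambda_z)=0$. Hence \eqref{eq:basic}, Lemma \ref{lem:key} and the relation $s(a;\tau,z)=0$ give
\[
L_x\ds{a,\tau}=-e_z*(-\lambda_z)=-f_z=\ds{a,z}[\lambda_z/y].
\]
Expanding $\{y,-\lambda_z\}$ by \eqref{eq:basic}, we obtain
\[
Z=s(a;z,c)[\lambda_z/y]+\ds{a,c}\big(\{-1\}[y]+\ds{a,\tau}\big)+\ds{a,c}\big(\{y_z,-1\}-\ds{a,z}\big).
\]
The first term is zero, and the other two vanish by \eqref{eq:product}. So $L_x$ is well defined. It is additive in $x$.

Suppose that $\sum\{x_i,y_i\}=0$ in $\K_2(B)$. The $\D_*(A)$-linear operator $\sum L_{x_i}L_{y_i}$ kills $\mathbf 1$, and it sends $[w]$ to
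\[
\sum\Theta(x_i,y_i,w)=\sum\Theta(w,x_i,y_i)=0 .
\]
It is therefore zero, and the operators $L_x$ make $M$ a $\Q_*(B)$-module. By Lemma \ref{lem:cubic} we have $\Q_*(B)=\D_*(B)$. The resulting composite
\[
\D_*(A)\to\D_*(B)\xrightarrow{\ \cdot\mathbf 1\ }M
\]
is $\alpha\mapsto\alpha\mathbf 1$, which is injective by Lemma \ref{lem:left}.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

We now return to integral coefficients. In view of Lemma \ref{lem:cubic} and Proposition \ref{prop:counter}, the following statement completes the proof of the theorem in the introduction.

\begin{thm}
For every local ring $A$ with residue field $\F_2$, the homomorphism
\[
\overline\Phi_A:\D_*(A)\to\hKM_*(A)
\]
is an isomorphism.
\end{thm}

\begin{proof}
We saw in Section \ref{sec:hom} that it is onto. It suffices to prove that it is injective after localization at each prime $\ell$. We construct a tower $A=A_0\subset A_1\subset\cdots$ of local \'etale extensions of degree $2$ or $3$, each satisfying (R) or (X).

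Suppose that $\ell\neq3$ and that the residue field of $A_i$ has $q$ elements. If $\ell\nmid q^2+q+1$, take a cubic extension. Otherwise $\ell$ is odd and $\ell\nmid q+1$, and we take a quadratic extension. For $\ell=3$, start with the extension (X) and continue with quadratic extensions. After the first step $q$ is a power of $4$, so $3\nmid q+1$.

The union $A_\infty$ is a local ring with infinite residue field. Hence $\D_*(A_\infty)=\hKM_*(A_\infty)$. By Proposition \ref{prop:step} and passage to the colimit, the homomorphism
\[
\D_*(A)\otimes\Z_{(\ell)}\to\D_*(A_\infty)\otimes\Z_{(\ell)}=\hKM_*(A_\infty)\otimes\Z_{(\ell)}
\]
is injective. It factors through $\overline\Phi_A\otimes\Z_{(\ell)}$, which is therefore injective.
\end{proof}

\end{document}
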